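# Long memory or non-stationarity? Minimax rates and a pivotal limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dette, Preuß and Sen test for long-range dependence in a smooth, Gaussian, locally stationary series by estimating the time average $F$ of the memory parameter. They prove asymptotic normality when $F=0$ and consistency when $F>0$. We treat a larger model, with non-Gaussian innovations, jumps, and coefficients of bounded $p$-variation for some $p<4$. We determine the minimax rate for testing and estimating $F$, which has a phase transition in the smoothness of the mean. We prove a functional central limit theorem under both the null and the alternative, with a variance free of unknown parameters. For analytic short-memory spectra, our test attains the minimax power envelope exactly.

## 1. Previous results

Dette, Preuß and Sen [DPS] consider a locally stationary Gaussian series of length $T$ with memory function $d(u)\in[0,1/2)$. They estimate $\int_0^1d$ by averaging blockwise FARIMA$(k,d,0)$ fits. Their main results, Theorems 4.5 and 4.6, give asymptotic normality if $d\equiv0$ and consistency otherwise. The mean and the coefficients must be twice continuously differentiable in time. Non-Gaussian innovations and power against alternatives of size $\sqrt{k/T}$ are asserted in remarks, with proofs omitted. There is no limit law under fixed alternatives and no lower bound.

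The closest other results are the following.

* Bai and Wu [BW] test for long memory in time-varying regressions with nonlinear errors. They assume constant $d$ and $C^3$ regression coefficients, and obtain local power at order $1/\log T$.
* For stationary series, the minimax rate for $d$ is $T^{-\beta/(2\beta+1)}$ if the short-memory spectrum has smoothness $\beta$, and $\sqrt{\log T/T}$ if it is analytic [GRS, IMS].
* Central limit theorems in the presence of smooth trends or level shifts are known for stationary errors [HLS, MP]. Pointwise estimation of $d(u)$ is studied in [RvS].
* Mies and Wilkens [MW] prove a functional limit theorem for the integrated Hurst exponent of a multifractional Brownian motion. Their model is locally parametric, with Hölder exponent above $1/2$ in time.

## 2. Model and new results

We observe, for $1\le t\le T$,
$$X_t=\mu_t+\sum_{l\ge0}\psi_{t,l}Z_{t-l}+Y_t,\qquad \sum_l\psi_{t,l}z^l=(1-z)^{-d_t}c_t(z),\qquad c_t(z)=\sum_{l\ge0}c_{t,l}z^l .$$
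All coefficients are real and deterministic, and may depend on $T$. Write $[x]_p=\sup_{t_0<t_1<\cdots}(\sum_j|x_{t_{j+1}}-x_{t_j}|^p)^{1/p}$ for the $p$-variation. Fix $\bar d\in(0,1/2)$, $p\in(2,4)$, $\gamma>0$, $K\ge2$ and constants $K_q\ge E|N(0,1)|^q$. We assume:

**(M1)** The $Z_s$ are independent with mean $0$, variance $1$ and $E|Z_s|^q\le K_q$ for all $q$. The remainder $Y_t$ is a linear form in $(Z_s)_{s\le t}$, and $\sum_t\|Y_t\|_2\le K$.

**(M2)** $0\le d_t\le\bar d$ and $[d]_p+\sum_l[c_{\cdot,l}]_p\le K$.

**(M3)** The set $\{1,\dots,T\}$ splits into at most $K$ intervals. On each of them, $\mu_t=\sum_{-T<j\le T}\hat\mu_je^{\mathrm i\pi jt/T}$ with $\sum_{|j|\ge x}|\hat\mu_j|^2\le K(1+x)^{-2\gamma}$ for all $x\ge0$.

Condition (M2) allows jumps, bounded variation, Hölder exponents above $1/4$, and Brownian-type paths. Condition (M3) describes a piecewise Besov $B^\gamma_{2,\infty}$ ball. By periodic extension and Jackson's theorem, it covers piecewise $\gamma$-Hölder means.

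We study two classes, each defined by (M1)–(M3) and one further condition for all $t$.

**Class $\mathrm P_\beta$** $(\beta>0)$: $\ \sum_l(1+l)^\beta|c_{t,l}|\le K$ and $|c_t(1)|\ge1/K$.

**Class $\mathrm A_\alpha$** $(\alpha>0)$: $\ \sum_le^{\alpha l}|c_{t,l}|\le K$ and $|c_t(z)|\ge1/K$ for $|z|\le e^\alpha$.

Put $F(u)=T^{-1}\sum_{t\le uT}d_t$ and $F=F(1)$. The risk of a test $\phi$ over a class is
$$\mathcal R(\phi,\rho)=\sup_{F=0}E\phi+\sup_{F\ge\rho}E(1-\phi).$$
Section 3 defines an explicit estimator $\hat F(u)$ with tuning parameter $k$, and a known, non-random number $\sigma_T\asymp\sqrt{k/T}$. Write $\hat F=\hat F(1)$.

**Theorem 1 (minimax rate).** In $\mathrm P_\beta$, for any $\beta,\gamma>0$, let
$$\rho_T=\max\Big\{T^{-\frac{\beta}{2\beta+1}},\ T^{-\frac{2\beta\gamma}{1+\beta+2\gamma}}\Big\}.$$

(a) With $k=\lceil\rho_T^{-1/\beta}\rceil$, we have $E\sup_u|\hat F(u)-F(u)|\le C\rho_T$ uniformly over the class. Hence the test $\phi=1\{\hat F>x\rho_T/2\}$ has $\mathcal R(\phi,x\rho_T)\le4C/x$.

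(b) $\lim_{x\downarrow0}\liminf_{T}\inf_\phi\mathcal R(\phi,x\rho_T)=1$.

Thus $\rho_T$ is the minimax rate for both testing and estimation. It equals the stationary rate if and only if $\gamma\ge(\beta+1)/(4\beta)$.

**Theorem 2 (pivotal limit).** Assume one of the following.

* The class is $\mathrm P_\beta$, $\gamma>(\beta+1)/(4\beta)$, and $T^{1/(2\beta+1)}\ll k\ll T^{(4\gamma-1)/(4\gamma+1)}$.
* The class is $\mathrm A_\alpha$ and $\gamma>1/4$. In this case $\sigma_T^2\sim\log T/(2\alpha T)$.

Then, along every sequence of models in the class, $\sigma_T^{-1}(\hat F(\cdot)-F(\cdot))$ converges in $D[0,1]$ to standard Brownian motion. In particular, for each $z$ and uniformly over the class,
$$P(\hat F>z\sigma_T)-\Phi(F/\sigma_T-z)\to0.\tag{1}$$

The theorem also yields confidence bands for $F(\cdot)$, and a Brownian-bridge test of constant memory based on $\sup_u|\hat F(u)-u\hat F|/\sigma_T$.

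**Theorem 3 (exact optimality).** Consider $\mathrm A_\alpha$. If tests $\phi_T$ have asymptotic level $\Phi(-z)$, then for every $x>0$,
$$\limsup_T\inf_{F\ge x\sigma_T}E\phi_T\le\Phi(x-z).$$
For $\gamma>1/4$, the test in (1) attains this bound for all $x$. The threshold $1/4$ cannot be lowered: for $\gamma<1/4$, Theorem 1(b) holds in $\mathrm A_\alpha$ with $\rho_T=T^{-2\gamma}$.

**What is new.** The first term of $\rho_T$ and the constant $1/(2\alpha)$ are the stationary benchmarks of [GRS, IMS]. We reprove those lower bounds only to match our classes and loss. To our knowledge, three things are new:

1. The benchmarks are attained under non-stationarity, even with jumps and with time regularity below $1/2$.
2. The second regime of $\rho_T$ is identified, with matching upper and lower bounds.
3. The limit theorem is functional and holds under all alternatives.

**Comparison with [DPS].** Their processes lie in $\mathrm P_3$ with $\gamma=2$. Indeed, their condition (2.3) gives $\|Y_t\|_2=O(1/T)$. Their causal, invertible short-memory factor is $\exp\sum_{h\ge1}\theta_h(u)z^h$, where the $\theta_h(u)$ are the Fourier coefficients of the short-memory log-spectrum. By their Assumptions 4.1(i) and 4.2, this log-spectrum has bounded weak derivatives up to order four. Parseval and Cauchy–Schwarz give
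$$\sum_hh^3|\theta_h(u)|\le C,\qquad \sum_hh^2|\theta_h(u)-\theta_h(u')|\le C|u-u'|.$$
Weighted $\ell^1$ spaces are Banach algebras, so these bounds pass to the coefficients of the exponential. This gives $\mathrm P_3$ and (M2). Also $F=\int d+O(1/T)$.

If the autoregressive tail sums have exact order $k^{-\beta}$, the rate conditions of their Theorem 4.5 force $\beta>40$ and $k\gg T^{1/(2\beta-12)}$. For a $C^2$ mean, Theorem 2 needs only $\beta>1/7$ and allows $k$ just above $T^{1/(2\beta+1)}$.

**Limitations.** The tuning uses the class parameters, and the results are asymptotic. We do not know whether $p<4$ is necessary. The models of [BW] and [MW] are not contained in ours.

## 3. The estimator

We combine FEXP-type weights [IMS], flat-top lag windows [PR], and a sample-split Taylor correction of the logarithm (see [JH, ZLZ]). A first-order correction for integrated parameters appears in [M].

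Let $\ell(\lambda)=-2\log|1-e^{\mathrm i\lambda}|=\sum_{h\ge1}\frac2h\cos h\lambda$, and let
$$f_t(\lambda)=e^{d_t\ell(\lambda)}|c_t(e^{-\mathrm i\lambda})|^2 .$$

**Weights.** We choose a frequency interval $I$ and a function space $\mathcal P$.

* Case P: $T^\nu\le k\le T^{1-\nu}$ for a fixed $\nu>0$, $I=[1/k,2/k]$, and $\mathcal P$ consists of the polynomials of degree at most $\beta$.
* Case A: $k=\lceil(\log T+\log\log T)/(2\alpha)\rceil$, $I=[k^{-2},\pi]$, and $\mathcal P=\operatorname{span}\{\cos h\lambda:0\le h\le k\}$. In this case set $\beta=1$ and $\nu=1/2$ below.

Let $\ell^\perp$ be the residual of $\ell$ after projection onto $\mathcal P$ in $L^2(I)$. Define
$$w=\ell^\perp1_I\big/\|\ell^\perp\|^2_{L^2(I)},\qquad \sigma_T^2=2\pi\|w\|_2^2/T .$$
Then $w\perp\mathcal P$, $\int w=0$ and $\int w\ell=1$.

**Scales.** Fix $0<\eta<\nu\min\{\beta,(2/p-1/2)/10\}$ and an integer $R\ge1/\eta$. Put
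$$\tau=\lceil T^\eta\rceil,\qquad L=k\tau,\qquad n=\tau^2,\qquad N=2(R+1)nL .$$
The choice of $\eta$ ensures that
$$\tau^7(N/T)^{2/p}\le C\tau^{10}(k/T)^{2/p}=o(\sqrt{k/T}).\tag{2}$$

**Periodograms.** Fix smooth functions $a,b:\mathbb R\to[0,1]$. Here $a\not\equiv0$ is supported in $[2/5,3/5]$, while $b$ is supported in $(0,1)$ and equals $1$ on $[1/5,4/5]$. Put $b_i=b(i/L)$, and let $a_i$ be proportional to $a(i/L)$ with $\sum_ia_i=L$. Set $\bar a=L^{-1}\sum_ia_i^2\asymp1$. Then
$$0\le L^{-1}\sum_ia_ib_{i+h}\le1,\quad\text{with value }1\text{ for }|h|\le L/5.\tag{3}$$
For a sequence $x$ and $g\in\{a,b\}$, define the following functions of $\lambda$:
$$W^g_s(x)=L^{-1/2}\sum_{0<i<L}g_ie^{\mathrm i\lambda i}x_{s-i},\qquad P_s(x)=\operatorname{Re}W_s^a(x)\overline{W_s^b(x)} .$$
For $1\le t\le T-N$ put $t_j=t+2Lj$ and
$$Q_0=\frac1{n\bar a}\sum_{j=1}^n|W^a_{t_j}(X)|^2,\qquad Q_i=\frac1n\sum_{j=in+1}^{(i+1)n}P_{t_j}(X)\quad(1\le i\le R).$$

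**Corrected logarithm.** Let $\bar Q$ be $Q_0$ clipped to $[1/T,T]$, and let $y_i$ be $Q_i/\bar Q-1$ clipped to $[-1,1]$. Put
$$G_t(\lambda)=\log\bar Q+\mathcal L(y),\qquad \mathcal L(y)=\sum_{r=1}^R\frac{(-1)^{r-1}}{r}\binom Rr^{-1}\sum_{i_1<\dots<i_r}y_{i_1}\cdots y_{i_r}.$$
The estimator is
$$\hat F(u)=\frac1T\sum_{t\le\min(uT,\,T-N)}\int_Iw(\lambda)G_t(\lambda)\,d\lambda .$$

The polynomial $\mathcal L$ is symmetric and affine in each variable. On the diagonal it is the Taylor polynomial of $\log(1+y)$, and its gradient there is parallel to $(1,\dots,1)$. So if $\max_i|y_i|\le1/2$ and $\bar y$ is the mean of the $y_i$, then
$$\mathcal L(y)=\log(1+\bar y)+O\big(|\bar y|^{R+1}+\max_i|y_i-\bar y|^2\big).\tag{4}$$

## 4. Preliminary lemmas

Throughout, $T$ is large, and all bounds are uniform over the class, over times, and over $\lambda\in I$. Note that $f_t(\lambda)\asymp\lambda^{-2d_t}$ on $I$, so $C^{-1}\le f_t=o(T)$. Let $\mathcal F_t=\sigma(Z_s:s\le t)$. Fix a smooth even function $\varphi:\mathbb R\to[0,1]$, supported in $(-1,1)$ and equal to $1$ on $[-1/2,1/2]$.

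We use Burkholder's inequality for martingale differences in the form
$$\Big\|\sum_j\xi_j\Big\|_q\le C_q\Big(\sum_j\|\xi_j\|_q^2\Big)^{1/2},\qquad q\ge2.\tag{5}$$
In particular, $\|U\|_q\le C_q\|U\|_2$ for every linear form $U$ in the $Z_s$.

**Lemma 1 (weights).** Let $\Lambda$ be a large constant in case P, and $\Lambda=(\log T)^3$ in case A. Then
$$\tau/\Lambda\le L\lambda\le\tau\Lambda\ \text{ on }I,\qquad\|w\|_1\le\Lambda,\qquad\|w\|_\infty+\mathrm{TV}(w)\le k\Lambda,\qquad\|w\|_2^2\asymp k .$$
In case A, $2\pi\|w\|_2^2\sim k$. Moreover $|\int w\log f_t-d_t|\le C\,\mathrm{bias}_T$, where $\mathrm{bias}_T=k^{-\beta}$ in case P and $\mathrm{bias}_T=\sqrt k\,e^{-\alpha k}$ in case A.

*Proof.* The bounds on $L\lambda$ are immediate. Also $\int w\log f_t-d_t=\int w\log|c_t(e^{-\mathrm i\lambda})|^2$.

*Case P.* We have $\ell(x/k)=2\log k-2\log x+O(k^{-2})$ in $C^1[1,2]$. Hence $\ell^\perp(x/k)$ converges in $C^1[1,2]$ to the nonzero residual of $-2\log x$. This gives the bounds on $w$. On a fixed neighbourhood of $0$ we have $|c_t(e^{-\mathrm i\lambda})|\ge1/(2K)$. So $\log|c_t|^2$ differs there from its Taylor polynomial of degree $\lfloor\beta\rfloor$ by $O(\lambda^\beta)$. This gives the bias bound.

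*Case A.* Let $\ell_k=\sum_{h>k}\frac2h\cos h\lambda$, so that $\int_0^\pi\ell_k^2\sim2\pi/k$. Write $\ell^\perp=\ell_k-v$, where $v\in\mathcal P$ is the $L^2(I)$-projection of $\ell_k$. Then $\int_Iv^2\le C/k$, and
$$\|v\|_\infty^2\le Ck\int_0^\pi v^2\le C+Ck^{-1}\|v\|_\infty^2 .$$
So $\|v\|_\infty\le C$, and $\int_0^{k^{-2}}(\ell^\perp)^2=O(k^{-2}\log^2k)$. The two projection properties give
$$\int_I(\ell^\perp)^2\le\int_0^\pi\ell_k^2\le\int_0^\pi(\ell^\perp)^2 .$$
Hence $\int_I(\ell^\perp)^2\sim2\pi/k$. On $I$ we have $|\ell^\perp|\le C\log k$ and, by Bernstein's inequality, $|(\ell^\perp)'|\le Ck^2$. The bounds on $w$ follow. Finally, $\log|c_t|$ is bounded and harmonic in $|z|<e^\alpha$, so its Fourier coefficients on the unit circle are $O(e^{-\alpha h})$. Cauchy–Schwarz gives the bias bound. ∎

Let $X^{(t)}_s=\sum_l\psi_{t,l}Z_{s-l}$ be the process frozen at time $t$, and put
$$\varepsilon=T^{-1}+\max_t\sum_{l>L/10}|c_{t,l}| .$$
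Then $\varepsilon\le T^{-1}+Ck^{-\beta}$ in case P and $\varepsilon\le C/T$ in case A. In both cases $\varepsilon+L^{-\min(\beta,1)}\le C/\tau$.

**Lemma 2 (frozen process).** Fix $t$ and $\lambda\in I$, and write $f=f_t(\lambda)$. There are a causal moving average $\tilde X$ of $Z$ of order at most $L/5$, and a number $\upsilon$ with $|\upsilon|=1$, such that for all $s$ and $g\in\{a,b\}$:

1. $\|W_s^g(X^{(t)}-\tilde X)\|_2\le C\varepsilon\sqrt f$;
2. $EP_s(\tilde X)=f(1+O(\varepsilon))$;
3. $\|f^{-1/2}W_s^g(\tilde X)-\upsilon W^g_s(Z)\|_2\le C\Lambda/\tau$.

*Proof.* Write $\hat u(x)=\sum_lu_le^{-\mathrm ilx}$, and measure distances between frequencies modulo $2\pi$. Let $h_i=L^{-1/2}g_ie^{\mathrm i\lambda i}$. For a moving average with coefficients $u$, we have $\|W^g_s\|_2^2=\frac1{2\pi}\int_{-\pi}^\pi|\hat h\hat u|^2$. Repeated summation by parts gives, for every $q$,
$$|\hat h(x)|\le C_qL^{1/2}(1+L|x-\lambda|)^{-q}.\tag{6}$$
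Since $L\lambda\ge\tau/\Lambda$ grows like a power of $T$,
$$|\hat h(x)|\le T^{-2}\quad\text{for }|x-\lambda|\ge\lambda/2.\tag{7}$$

Let $\kappa_l(d)$ be the coefficients of $(1-z)^{-d}$. Split $\kappa=\kappa(d_t)$ as $\kappa'+\kappa''$, where $\kappa'_l=\kappa_l\varphi(10l/L)$. Split $c_t=c'+c''$, where $c'_l=c_{t,l}1\{l\le L/10\}$. Let $\tilde X$ have coefficients $\tilde\psi=\kappa'*c'$.

The $q$-th difference of $\kappa$ is $\kappa_l(d_t-q)=O(l^{d_t-q-1})$. By Leibniz's rule, the $q$-th difference of $\kappa''$ has $\ell^1$ norm $O(L^{d_t-q})$ for $q\ge1$. Hence $|\widehat{\kappa''}(x)|\le C_qL^{1/2}(L|x|)^{-q}$, which is at most $T^{-2}$ for $|x|\ge\lambda/2$ and $q$ large.

So $\psi_t-\tilde\psi=\kappa*c''+\kappa''*c'$ has transform $O(\varepsilon\sqrt f)$ on $|x-\lambda|\le\lambda/2$. Its $\ell^2$ norm is bounded. Together with (7), this proves 1.

The autocovariances of $\tilde X$ vanish beyond lag $L/5$. By (3), $EP_s(\tilde X)=|\hat{\tilde\psi}(\lambda)|^2$ exactly. This proves 2.

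For $|x-\lambda|\le\lambda/2$,
$$|\hat\psi_t(x)-\hat\psi_t(\lambda)|\le C\sqrt f\,\big(|x-\lambda|/\lambda+|x-\lambda|^{\min(\beta,1)}\big).$$
By (6) and (7),
$$\|W^g_s(X^{(t)})-\hat\psi_t(\lambda)W^g_s(Z)\|_2\le C\sqrt f\,\big((L\lambda)^{-1}+L^{-\min(\beta,1)}\big).$$
Take $\upsilon=\hat\psi_t(\lambda)/\sqrt f$ and use 1 to obtain 3. ∎

Extend $(d_t,c_t)$ as a constant for $t\ge T$. For a set $S$ of times, let
$$\Omega(S)=\operatorname{osc}_Sd+\sum_l\operatorname{osc}_Sc_{\cdot,l}.$$
For a scalar sequence $x$, splitting $t$ into residues modulo $h$ gives $\sum_t(\operatorname{osc}_{[t,t+h]}x)^p\le h[x]_p^p$. Hölder's and Minkowski's inequalities then give
$$\frac1T\sum_{t\ge1}\Omega([t,t+h])^2\le K^2(h/T)^{2/p}.\tag{8}$$
For a sequence $u$, define the norm $\|u\|_*=L^{-1/2}\|1_{[0,2L)}*|u|\|_2$.

**Lemma 3 (nearby parameters).** If $\Omega(S)\le\tau^{-3}$ and $t\in S$, then
$$\|\psi_t\|_*\le\tau\sqrt{f_t},\qquad\Big\|\max_{s\in S}|\psi_s-\psi_t|\Big\|_*\le\tau\Omega(S)\sqrt{f_t},\qquad\max_{s\in S}|f_s/f_t-1|\le\tau\Omega(S).$$
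The maximum inside the norm is taken coordinatewise.

*Proof.* Let $d^*=\max_Sd$ and $u_l=(1+l)^{d^*-1}\log(2+l)$. The formula $\kappa_l(d)=\frac dl\prod_{0<j<l}(1+d/j)$ for $l\ge1$ gives $|\kappa_l(d)|+|\partial_d\kappa_l(d)|\le Cu_l$ for $0\le d\le d^*$. Thus
$$|\psi_t|\le C|c_t|*u,\qquad \max_S|\psi_s-\psi_t|\le Cv*u,$$
where $v_l=\operatorname{osc}_Sc_{\cdot,l}+|c_{t,l}|\operatorname{osc}_Sd$ satisfies $\|v\|_1\le C\Omega(S)$.

The $r$-th entry of $1_{[0,2L)}*u$ is $O(L^{d^*}\log^2L)$ for $r\le4L$, and $O(Lr^{d^*-1}\log r)$ for $r>4L$. Since $d^*\le\bar d<1/2$ and $L^{d^*}\le2L^{d_t}$,
$$\|u\|_*\le CL^{d_t}\log^2L\le C\sqrt{f_t}\,(\tau\Lambda)^{1/2}\log^2T=o(\tau\sqrt{f_t}).$$
Young's convolution inequality gives the first two claims. The third follows from $|\log f_s-\log f_t|\le C\Omega(S)\log T$. ∎

Time variation biases a periodogram at first order. The next lemma shows that these terms cancel, up to second order, when summed over $t$. This cancellation is what permits $p>2$. The proof is a dyadic argument in the spirit of Young integration.

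For $0<i<L$, define
$$\mathcal B_i(u,v)=\sum_{0<i'<L}(a_ib_{i'}+b_ia_{i'})\cos(\lambda(i-i'))\sum_lu_lv_{l+i-i'},$$
$$H_i(t,s)=\mathcal B_i(\psi_s-\psi_t,\ \psi_t/f_t)\,1\{\Omega(\{t,s\})\le\tau^{-3}\}.$$

**Lemma 4 (cancellation).** We have $|H_i|\le1$. For $1\le h\le T$,
$$J(h):=\max_{m\le T}\Big|\sum_{t=1}^mH_i(t,t+h)\Big|\le C\tau^6T(h/T)^{2/p}.$$

*Proof.* Since
$$\langle1_{[0,2L)}*|u|,\,1_{[0,2L)}*|v|\rangle\ge L\sum_{|l-l'|\le L}|u_lv_{l'}|,$$
we have $|\mathcal B_i(u,v)|\le C\|u\|_*\|v\|_*$. Lemma 3 then gives $|H_i|\le C/\tau\le1$.

Write $\Omega_1=\Omega(\{t,s\})$ and $\Omega_2=\Omega(\{s,s'\})$. We claim that
$$|H_i(t,s')-H_i(t,s)-H_i(s,s')|\le C\tau^6(\Omega_1^2+\Omega_2^2).$$
If $\max(\Omega_1,\Omega_2)>\tau^{-3}/2$, this follows from $|H_i|\le1$. Otherwise all three indicators equal one, and Lemma 3 bounds the left side by
$$|\mathcal B_i(\psi_{s'}-\psi_s,\ \psi_t/f_t-\psi_s/f_s)|\le C\tau^3\Omega_1\Omega_2 .$$

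Take $s=t+h$ and $s'=t+2h$, and sum over $t\le m$. Shifting a sum by $h$ changes it by at most $2h\le2T(h/T)^{2/p}$. By (8),
$$J(h)\le\tfrac12J(2h)+C\tau^6T(h/T)^{2/p}.$$
Iterate until $2^rh>T$, and then use $2^{-r}J(2^rh)\le2^{-r}T\le h$. The resulting geometric series converges because $2/p<1$. ∎

For $t\le T-N$ put
$$\omega_t=\Omega([t,t+N])+\Big(\sum_{s=t}^{t+N}\|Y_s\|_2\Big)^{1/2}.$$
Call $t$ *good* if $\omega_t\le\tau^{-3}$ and $[t,t+N]$ lies in one interval of (M3). Otherwise call $t$ *bad*. By (8) and (M1),
$$\frac1T\sum_t\omega_t^2\le C(N/T)^{2/p},\qquad\frac1T\#\{t\text{ bad}\}\le C\tau^6(N/T)^{2/p}.\tag{9}$$
Set $M_t=0$ for bad $t$. For good $t$, set
$$M_t(\lambda)^2=\frac1{nf_t}\sum_{j=1}^{(R+1)n}\ \sum_{g\in\{a,b\}}|W^g_{t_j}(\mu)|^2 .$$

**Lemma 5 (the mean).** With $\lambda_0=\min I$,
$$\frac1T\sum_t\int|w|M_t^2\le CB_T,\qquad B_T:=\|w\|_\infty(T\lambda_0)^{-2\gamma}+T^{-1}.$$

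*Proof.* Since $f_t\ge C^{-1}$, it suffices to bound $T^{-1}\sum_{L\le s\le T}\int|w||W_s^g(\mu)|^2$ for each of the at most $K$ trigonometric sums $\mu$ in (M3).

Split such a sum at $|j|=T\lambda_0/(2\pi)$. By (7), the low-frequency part has $|W_s^g|\le T^{-2}\sum_j|\hat\mu_j|\le C/T$. For the high-frequency part $\mu^{\rm hi}$, two applications of Parseval's identity give
$$\sum_s\int_{-\pi}^\pi|W^g_s(\mu^{\rm hi})|^2d\lambda\le C\sum_{s=1}^T|\mu^{\rm hi}_s|^2\le CT(T\lambda_0)^{-2\gamma}.\qquad∎$$

## 5. Proof of the upper bounds

With $j$ ranging over $n<j\le(R+1)n$, define
$$\zeta_t=\frac1{Rn}\sum_j(P_{t_j}(Z)-1),\qquad\chi_{t,j}=\frac1L\sum_{0<i<L}H_i(t,t_j-i),\qquad\chi_t=\frac1{Rn}\sum_j\chi_{t,j}.$$

**Proposition 6 (local expansion).** For $t\le T-N$ and $\lambda\in I$,
$$G_t=\log f_t+\zeta_t+\chi_t+\varrho_t+e_t .$$
Here $\varrho_t$ is $\mathcal F_{t+N}$-measurable, $E[\varrho_t\mid\mathcal F_t]=0$, and
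$$\|\varrho_t\|_2\le C\Big(\frac{\Lambda^2}{\tau^2}+\frac{M_t}\tau\Big),\qquad E|e_t|\le C\big(\varepsilon+\tau^2\omega_t^2+M_t^2+1\{t\text{ bad}\}\log T\big).$$

*Proof.* We always have $|G_t-\log f_t|\le C\log T$, $E|\zeta_t|\le C$ and $|\chi_t|\le1$. For bad $t$ we can therefore take $\varrho_t=0$. Let $t$ be good, and write $f=f_t$, $\omega=\omega_t$, $M=M_t$ and $\vartheta=\varepsilon+\tau^2\omega^2$.

*Step 1: decomposition of the periodograms.* Write
$$f^{-1/2}W^g_{t_j}(X)=m_j^g+S_j^g+\delta_j^g+o_j^g .$$
The four terms come respectively from $\mu$, from $\tilde X$, from the sequence $s\mapsto X^{(s)}_s-X^{(t)}_s$, and from $X^{(t)}-\tilde X+Y$. Lemmas 2 and 3 give
$$\|S_j^g\|_2\le C,\qquad\|\delta_j^g\|_2\le C\tau\omega,\qquad\|o_j^g\|_2\le C\vartheta .$$

Split the linear form $S^g_j+\delta^g_j+o^g_j$ as $U_j^g+V_j^g$, where $U_j^g$ involves the $Z_s$ with $s>t_{j-1}$ and $V_j^g$ involves the others. The term $S^g_j$ belongs entirely to $U_j^g$. Hence
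$$\|V_j^g\|_2\le C(\tau\omega+\varepsilon)\le C/\tau,\qquad\|U_j^g-\upsilon W^g_{t_j}(Z)\|_2\le C\Lambda/\tau.\tag{10}$$

For $j>n$ write $P_{t_j}(X)/f=v_j+r_j+\xi_j$, where
$$v_j=\operatorname{Re}EU_j^a\overline{U_j^b},\qquad r_j=\operatorname{Re}(m_j^a+V_j^a)\overline{(m_j^b+V_j^b)} .$$
For $j\le n$ decompose $|W^a_{t_j}(X)|^2/(\bar af)$ in the same way, replacing $b$ by $a$ and dividing by $\bar a$. In that case $r_j\ge0$.

The $v_j$ are deterministic, and the $\xi_j$ are martingale differences for $(\mathcal F_{t_j})$. By (10), $v_j=1+O(\Lambda/\tau)$ for all $j$. For $j>n$, (10) also gives
$$\|\xi_j-(P_{t_j}(Z)-1)\|_2\le C(\Lambda/\tau+|m_j^a|+|m_j^b|).\tag{11}$$
For $j>n$, Lemma 2(2) gives the sharper expansion
$$v_j=1+\operatorname{Re}E\big[\delta_j^a\overline{S_j^b}+S_j^a\overline{\delta_j^b}\big]+O(\vartheta).$$
Replace $S^g_j$ here by $f^{-1/2}W^g_{t_j}(X^{(t)})$, at a cost of $O(\varepsilon)$. Expanding the filters shows that the middle term becomes exactly $\chi_{t,j}$. Therefore
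$$v_j=1+\chi_{t,j}+O(\vartheta),\qquad|\chi_{t,j}|\le C\tau\omega\qquad(j>n).\tag{12}$$

Let bars denote averages over the $i$-th group of $n$ indices. Then $x_i:=Q_i/f=\bar v_i+\bar r_i+\bar\xi_i$ for $0\le i\le R$. By (10) and (5),
$$E|\bar r_i|\le C(M^2+\vartheta),\qquad\|\bar\xi_i\|_q\le C_q(1+M)/\tau.\tag{13}$$

Write $G_t-\log f=\Gamma(x)$, where $x=(x_0,\dots,x_R)$. Because of the clipping, $\Gamma$ is Lipschitz on $\{x_0\ge1/2\}$, with a constant depending only on $R$. On the cube $\max_i|x_i-1|\le1/4$ no clipping occurs, and $\Gamma$ equals
$$\Gamma^*(x)=\log x_0+\mathcal L(x_1/x_0-1,\dots,x_R/x_0-1).$$

*Step 2: the case $M>1$.* Put $M_0^2=n^{-1}\sum_{j\le n}|m_j^a|^2$. Then $x_0\ge3/4+M_0^2/(2\bar a)-\Upsilon$, where
$$\Upsilon=|\bar\xi_0|+(n\bar a)^{-1}\sum_{j\le n}|V_j^a|^2 .$$
As in (13), $E\Upsilon\le C(1+M_0)/\tau$. Markov's inequality gives $P(x_0<1/2)\le C/\tau$. Since $\Gamma(1,\dots,1)=0$,
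$$E|\Gamma(x)|\le C\sum_iE|x_i-1|+C\tau^{-1}\log T\le CM^2 .$$
So we may again take $\varrho_t=0$.

*Step 3: the case $M\le1$.* Put $\tilde x_i=\bar v_i+\bar\xi_i$. Then $\|\tilde x_i-1\|_q\le C_q\Lambda/\tau$ for every $q$. Hence $\tilde x$ lies in the cube except with probability at most $T^{-4}$. Define
$$\Gamma^\circ=\Gamma^*(\tilde x)\,1\{|\tilde x_0-1|\le1/4\},\qquad\varrho_t=\Gamma^\circ-E[\Gamma^\circ\mid\mathcal F_t]-\zeta_t .$$
Note that $\|\Gamma^\circ\|_2\le C$.

When $\tilde x$ is in the cube, $x_0\ge\tilde x_0\ge3/4$, so the Lipschitz bound applies. Off this event we use Cauchy–Schwarz. With (13), this gives
$$E|\Gamma(x)-\Gamma^\circ|\le C(M^2+\vartheta).\tag{14}$$

The variable $\tilde x_0$ is $\mathcal F_{t_n}$-measurable, and $\Gamma^*$ is affine in each of the other variables. Conditioning successively on the groups gives
$$E[\Gamma^\circ\mid\mathcal F_{t_n}]=\Gamma^*(\tilde x_0,\bar v_1,\dots,\bar v_R)\,1\{|\tilde x_0-1|\le1/4\}.$$
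Let $\bar v=R^{-1}\sum_{i\ge1}\bar v_i$. On the indicated event, (4) and (12) show that this equals
$$\log\bar v+O(|\bar v-\tilde x_0|^{R+1}+\vartheta)=\chi_t+O(|\bar v-\tilde x_0|^{R+1}+\vartheta).$$
Since $R\eta\ge1$, we have $E|\bar v-\tilde x_0|^{R+1}\le C(\Lambda/\tau)^{R+1}\le C/T$. Hence $E\big|E[\Gamma^\circ\mid\mathcal F_t]-\chi_t\big|\le C\vartheta$. With (14), this proves the bound on $e_t$.

It remains to bound $\varrho_t$. The linear part of $\Gamma^*$ at $\mathbf 1=(1,\dots,1)$ is $R^{-1}\sum_{i\ge1}(x_i-1)$. Therefore
$$\Big|\Gamma^\circ-R^{-1}\sum_{i\ge1}(\tilde x_i-1)\Big|\le C\big(|\tilde x-\mathbf 1|^2+|\tilde x-\mathbf 1|^R\big),$$
and the right side has $L^2$ norm $O(\Lambda^2/\tau^2)$. Centring conditionally on $\mathcal F_t$ turns the linear part into $R^{-1}\sum_{i\ge1}\bar\xi_i$. By (11) and the orthogonality of martingale differences, this differs from $\zeta_t$ by $O((\Lambda/\tau+M)/\tau)$ in $L^2$. ∎

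Put $w_h=\int w(\lambda)\cos(h\lambda)\,d\lambda$, and define
$$D_{r,i}=L^{-1}Z_r\sum_{h\ge1}(a_ib_{i+h}+b_ia_{i+h})w_hZ_{r-h},\qquad D_r=\sum_{0<i<L}D_{r,i}.$$
These are martingale differences in $r$.

**Proposition 7 (martingale approximation).** Uniformly over the class,
$$E\sup_u\Big|\hat F(u)-F(u)-\frac1T\sum_{1\le r\le uT}D_r\Big|\le C(\mathrm{bias}_T+\Lambda\varepsilon+B_T)+o(\sqrt{k/T}).$$

*Proof.* Integrate Proposition 6 against $w$, sum over $t$, and divide by $T$. We treat the five terms in turn.

*The terms $\log f_t$.* By Lemma 1 they give $F(u)+O(\mathrm{bias}_T+N/T)$.

*The terms $\chi_t$ and $e_t$.* By Lemma 4, (9) and Lemma 5, their contribution is at most
$$C\big(\Lambda\varepsilon+B_T+\Lambda\tau^6(N/T)^{2/p}\log T\big).$$
The last summand is $o(\sqrt{k/T})$ by (2).

*The terms $\varrho_t$.* Along each residue class of $t$ modulo $N$, the variables $\int w\varrho_t$ are martingale differences. By Doob's inequality and Cauchy–Schwarz, their squared contribution is at most
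$$\frac{4N}{T^2}\sum_t\|w\|_1\int|w|\,\|\varrho_t\|_2^2\le C\frac kT\Big(\frac{\Lambda^6}\tau+\Lambda\tau B_T\Big).$$
Its square root is at most $o(\sqrt{k/T})+C(B_T+\Lambda\tau k/T)$. The last summand is negligible by (2).

*The terms $\zeta_t$.* Let $\Pi_s=\int wP_s(Z)$, so that $\|\Pi_s\|_q\le C_q\Lambda$. Since $\int w=0$, the constant and the diagonal terms vanish:
$$\int w\zeta_t=\frac1{Rn}\sum_{j>n}\Pi_{t_j},\qquad\Pi_s=\sum_{0<i<L}D_{s-i,i}.$$
For $m\le T$, shifting indices shows that $\sum_{t\le\min(m,T-N)}\int w\zeta_t$ differs from $\sum_{s=1}^m\Pi_s$ by $O(N\Lambda)$ in $L^q$.

For fixed $i$, the difference $\sum_{s=1}^m(D_{s-i,i}-D_{s,i})$ is a signed sum of at most $2L$ martingale differences, each of $L^q$ norm $O(\sqrt k/L)$. Applying (5) and summing over $i$ gives $\|\sum_{s=1}^m(\Pi_s-D_s)\|_q\le C_qL$.

Taking the maximum over $m$ costs a factor $T^{1/q}$, which is at most $\tau$ for $q\ge1/\eta$. The total error is $O(\tau\Lambda N/T)$, which is negligible by (2). ∎

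**Proof of Theorems 1(a) and 2.** Write $D_r=Z_r\sum_{0<h<L}\theta_hZ_{r-h}$. By (3), $|\theta_h|\le2|w_h|$, and $\theta_h=2w_h$ for $h\le L/5$. Lemma 1 gives $|w_h|\le Ck\Lambda/h$, so
$$\sum_{h>L/5}w_h^2\le Ck\Lambda^2/\tau=o(k).$$
Parseval's identity gives $\sum_{h\ge1}w_h^2=\frac\pi2\|w\|_2^2$. Hence
$$\Theta:=ED_r^2=\sum_h\theta_h^2\sim T\sigma_T^2 .$$
By Doob's inequality, the martingale in Proposition 7 has expected supremum $O(\sqrt{k/T})$. In case P we obtain
$$E\sup_u|\hat F(u)-F(u)|\le C\Big(\sqrt{k/T}+k^{-\beta}+k(k/T)^{2\gamma}\Big).$$
The choice $k\asymp\min\{T^{1/(2\beta+1)},T^{2\gamma/(1+\beta+2\gamma)}\}=\rho_T^{-1/\beta}$ makes the right side $O(\rho_T)$. Markov's inequality gives the bound for the test. This proves Theorem 1(a).

Under either hypothesis of Theorem 2, the bound in Proposition 7 is $o(\sigma_T)$. We apply the martingale functional central limit theorem [B, Theorem 18.2]. It gives convergence to Brownian motion if the normalised conditional variances up to time $uT$ sum to $u+o_P(1)$ and Lindeberg's condition holds.

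The conditional variances $(\sum_h\theta_hZ_{r-h})^2$ are $L$-dependent, with mean $\Theta$ and variance $O(\Theta^2)$. Their sum over $r\le uT$, divided by $T\Theta$, is therefore $u+O_P(\sqrt{L/T})$. Also $\sum_{r\le T}ED_r^4/(T\Theta)^2=O(1/T)$, which implies Lindeberg's condition.

The convergence holds along every sequence of models, so (1) is uniform. ∎

## 6. Proof of the lower bounds

In this section $Z$ is standard Gaussian and $Y=0$. Every alternative is stationary with mean zero, memory $d=F$, and spectrum $f=e^{d\ell}|c|^2$. Its covariance matrix is $\mathrm{Id}+\Delta$, where
$$\Delta_{st}=\frac1{2\pi}\int_{-\pi}^\pi(f-1)e^{\mathrm i(s-t)\lambda}d\lambda .$$
By Parseval's identity, the eigenvalues $\delta_i$ of $\Delta$ satisfy
$$\sum_i\delta_i^2\le\frac T{2\pi}\int_{-\pi}^\pi(f-1)^2.\tag{15}$$

**Proof of Theorem 1(b).** Let $k=\lceil\rho_T^{-1/\beta}\rceil$ and $d=x\rho_T\le Cxk^{-\beta}$. For large $T$ we have $d\le\min(\bar d,1/8)$.

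*The alternative.* On $[-\pi,\pi]$ put
$$s(\lambda)=\log\big(|1-e^{\mathrm i\lambda}|^2+k^{-2}\varphi(k\lambda)\big).$$
Then
$$0\le s+\ell\le\log\big(1+C(k\lambda)^{-2}\big)\,1\{|\lambda|\le1/k\}.\tag{16}$$
Also $|s^{(q)}(\lambda)|\le C_q(|\lambda|+1/k)^{-q}$ for $q\ge1$. So the Fourier coefficients of $s$ satisfy $|s_0|\le C/k$ and, for $h\ge1$ and $q\ge2$,
$$|s_h|\le\min\{1/h+C/k,\ C_qk^{q-1}h^{-q}\}.$$
Therefore $\sum_{h\ge0}(1+h)^\beta|s_h|\le Ck^\beta$. Let
$$c(z)=\exp\Big(d\Big(s_0/2+\sum_{h\ge1}s_hz^h\Big)\Big).$$
In the Banach algebra with weight $(1+l)^\beta$, we have $\|c-1\|\le e^{Cx}-1\le1/2$ for small $x$. So this alternative lies in $\mathrm P_\beta$.

Its spectrum is $f=e^{d(s+\ell)}\ge1$. By (16), $f-1$ is supported in $[-1/k,1/k]$, and
$$\int(f-1)\le Cd/k,\qquad\int(f-1)^2\le Cd^2/k .$$

*First regime: $k\asymp T^{1/(2\beta+1)}$.* Here we compare with white noise. Since $\delta_i\ge0$, (15) bounds the Kullback–Leibler divergence by
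$$\tfrac12\sum_i\big(\delta_i-\log(1+\delta_i)\big)\le\tfrac14\sum_i\delta_i^2\le CTd^2/k\le Cx^2 .$$
Pinsker's inequality gives $\mathcal R(\phi,x\rho_T)\ge1-Cx$ for every test $\phi$.

*Second regime: $k\asymp T^{2\gamma/(1+\beta+2\gamma)}$.* We hide the excess spectrum in a random mean, a device familiar from variance estimation [WBCL]. Let $\mu$ be a centred stationary Gaussian sequence with spectrum $f-1$, independent of $Z$. Then $\mu+Z$ has exactly the law of the alternative. Conditionally on $\mu$, it is a null model whenever $\mu$ satisfies (M3).

Put
$$\hat\mu_j=\frac1{2T}\sum_t\varphi(t/T-\tfrac12)\,\mu_te^{-\mathrm i\pi jt/T}.$$
Fourier inversion gives $\mu_t=\sum_{-T<j\le T}\hat\mu_je^{\mathrm i\pi jt/T}$ for $1\le t\le T$. Parseval's identity gives $\sum_jE|\hat\mu_j|^2\le Cd/k$.

If $|j|\ge T/k$, the frequency $\pi j/T$ is at distance at least $2|j|/T$ from the support of $f-1$. Summation by parts, as in (6), then gives $E|\hat\mu_j|^2\le C_q(d/k)|j|^{-q}$ for every $q$. Hence
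$$E\sum_j(1+|j|)^{2\gamma}|\hat\mu_j|^2\le C\frac dk\Big(\frac Tk\Big)^{2\gamma}\le Cx.\tag{17}$$
By Markov's inequality, $\mu$ satisfies (M3) with probability at least $1-Cx$. So the power of any test at this alternative is at most $\sup_{F=0}E\phi+Cx$. Again $\mathcal R(\phi,x\rho_T)\ge1-Cx$.

Thresholding an estimator at $x\rho_T/2$ turns this into the lower bound for estimation. ∎

**Proof of Theorem 3.** We use the truncated FEXP family from the stationary theory [IMS]. Let $m=\lfloor\log T/(2\alpha)\rfloor$, $d=x\sigma_T\sim x\sqrt{m/T}$, and
$$c(z)=\exp\Big(-d\sum_{h=1}^mz^h/h\Big).$$
In the Banach algebra with weight $e^{\alpha l}$, the exponent has norm at most $Cd\sqrt T/m\to0$. So this alternative lies in $\mathrm A_\alpha$ for large $T$.

Its spectrum is $f=e^{d\ell_m}$, where $\ell_m=\sum_{h>m}\frac2h\cos h\lambda$. Since $|\ell_m|\le|\ell|+C\log m$,
$$\|f-1-d\ell_m\|_{L^4}\le Cd^2\log^2T,\qquad\|f-1\|_{L^4}\le Cd\log T .$$
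By (15) and $\int_0^\pi\ell_m^2\sim2\pi/m$, we get $\limsup_T\frac12\sum_i\delta_i^2\le x^2$.

For a unit vector $y$, the function $|\sum_ty_te^{\mathrm it\lambda}|^2$ has integral $2\pi$ and is at most $T$. Its $L^{4/3}$ norm is therefore $O(T^{1/4})$. Hölder's inequality gives $\max_i|\delta_i|\le CT^{1/4}d\log T\to0$.

Under white noise, the log-likelihood ratio is
$$\frac12\sum_i\Big(\frac{\delta_i}{1+\delta_i}g_i^2-\log(1+\delta_i)\Big),$$
with independent standard normal $g_i$. Along any subsequence on which $\frac12\sum_i\delta_i^2\to v\le x^2$, it converges in law to $N(-v/2,v)$. By Le Cam's third lemma, its limit under the alternative is $N(v/2,v)$. The Neyman–Pearson lemma bounds the limiting power by $\Phi(\sqrt v-z)\le\Phi(x-z)$. Attainment for $\gamma>1/4$ is (1).

Finally let $\gamma<1/4$. Take $d=xT^{-2\gamma}$ and $c\equiv2^d$. Then $f=4^de^{d\ell}\ge1$ and $\int(f-1)\le Cd$. Use the random mean with spectrum $f-1$, as above. Since $|j|\le T$, Parseval's identity bounds the left side of (17) by $CdT^{2\gamma}=Cx$. Hence every test has $\mathcal R(\phi,xT^{-2\gamma})\ge1-Cx$. ∎
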